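# On Extending the Equations of a Canonical Curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C\subset\mathbb P^{g-1}$ be a canonical curve with $H^1(\mathcal I_C^2(k))=0$ for $k\ge3$. We give a short proof of the following result.

**Theorem (Wahl).** *$C$ is a hyperplane section of a surface other than a cone over $C$ if and only if its Gaussian map is not surjective.*

The proof adds terms to the equations of $C$, one power of the new variable at a time. It uses Noether's theorem and Serre duality on $C$, with no assumption on the Clifford index. Separate short arguments establish the vanishing hypothesis for a general curve of genus $\ge3$, and its analogue for Veronese embeddings.

## 0. Introduction

Let $C\subset H=\mathbb P^{g-1}$ be a smooth non-hyperelliptic complex curve of genus $g\ge3$, canonically embedded, with ideal sheaf $\mathcal I$. Regard $H$ as the hyperplane $t=0$ of $\mathbb P^g$. An *extension* of $C$ is an integral surface $X\subset\mathbb P^g$ with $X\cap H=C$ as schemes. The curve is *extendable* if some extension is not a cone over $C$. J. Wahl [W2] related this property to the Gaussian map
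$$\Phi:\wedge^2\Gamma(K)\to\Gamma(K^{\otimes3}),\qquad a\wedge b\mapsto a\,db-b\,da,$$
by means of the condition
$$H^1(\mathcal I^2(k))=0,\qquad k\ge3.\tag{$*$}$$
Our aim is a simple proof of his main theorem ([W2], 7.1).

**Theorem 2.1.** *A canonical curve satisfying $(*)$ is extendable if and only if $\Phi$ is not surjective.*

Wahl identifies the groups in $(*)$ with torsion in the Kähler differentials of the affine cone, and then, by local duality, with the duals of graded pieces of $T^2$. He lifts the equations together with their syzygies. These are linear by a theorem of Schreyer and Voisin, so his proof assumes $\operatorname{Cliff}(C)\ge3$.

Arbarello, Bruno and Lelli-Chiesa [ABL] recently constructed the extension without using the cone, for $\operatorname{Cliff}(C)\ge2$. They build a tower of primitive multiple curves, applying duality on each one. They then re-embed the tower in $\mathbb P^g$, and use Petri's theorem and Koszul cohomology to show that the ribbon is cut out by quadrics.

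The proof below takes the shape of the equations from [W2]. It shares with [ABL] the idea of finding the surface through thicker and thicker structures on $C$. But it needs no syzygies, no information on the degrees of the equations, and no cohomology of non-reduced curves.

The idea is as follows. The equations $f$ of $C$ embed the normal bundle $N$ in a sum $E$ of line bundles. If perturbed equations define a surface modulo $t^n$, the error at the next order is a section of $(E/N)(-n)$. By Serre duality, $(*)$ says exactly that for $n\ge2$ every such section is given by polynomials. One subtracts these polynomials, and for reasons of degree the process stops.

We also reprove the main vanishing results of [W2].

**Theorem 3.1.** *A general canonical curve of genus $g\ge3$ satisfies $(*)$.*

**Theorem 4.1.** *For a Veronese embedding of $\mathbb P^n$, one has $H^1(\mathcal I^2(k))=0$ for all $k\ne2$.*

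Wahl obtains Theorem 3.1 from pentagonal and tetragonal curves on scrolls, and Theorem 4.1 from representation theory. Arbarello, Bruno and Sernesi [ABS] later used scrolls to prove $(*)$ whenever $g\ge11$ and $\operatorname{Cliff}(C)\ge3$; we do not reprove that stronger statement. Here both theorems are calculations with monomials.

For Theorem 3.1 the calculation takes place on a graph curve. These curves were studied by Bayer and Eisenbud [BE], and applied to $\Phi$ by Ciliberto, Harris and Miranda [CHM]. Our choice of graph was suggested by the formula of Altmann and Christophersen for $T^2$ of a Stanley–Reisner ring ([AC], §4), although that formula is not used.

Sections 1 and 2 contain the complete proof of Theorem 2.1. Graph curves are treated in Section 3. Section 4 deals with Veronese embeddings and with high powers of a very ample line bundle.

## 1. The vanishing condition and the normal bundle

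(1.1) If $\mathcal I$ is an ideal sheaf on a projective space and $H^1(\mathcal I(k))=0$, then
$$H^1(\mathcal I^2(k))=\operatorname{Coker}\{\Gamma(\mathcal I(k))\to\Gamma(\mathcal I/\mathcal I^2(k))\}.\tag{1.1.1}$$
This applies to a canonical curve $C$ for all $k$, by Max Noether's theorem: *every section of $\mathcal O_C(k)=K^{\otimes k}$ is the restriction of a form of degree $k$.*

(1.2) Let $x=(x_1,\dots,x_g)$ be a basis of $V=\Gamma(K)$. Let $f$ be a column of forms $f_1,\dots,f_m$, of degrees $d_i$, generating the homogeneous ideal of $C$. Put $E=\bigoplus\mathcal O_C(d_i)$. Dualizing the surjection $E^*\to\mathcal I/\mathcal I^2$ gives an exact sequence of vector bundles
$$0\to N\to E\to Q\to0,\tag{1.2.1}$$
in which a normal field $\nu$ goes to the column $\nu(f)$. By Noether's theorem, each section of $E(-n)$ is given by a column of forms in $x$ of degrees $d_i-n$.

**Lemma 1.3.** *$H^1(\mathcal I^2(n+1))=0$ if and only if $\Gamma(E(-n))\to\Gamma(Q(-n))$ is surjective.*

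*Proof.* Surjectivity means that $H^1(N(-n))\to H^1(E(-n))$ is injective. Since $K=\mathcal O_C(1)$, the Serre dual of this map is
$$\bigoplus\Gamma(\mathcal O_C(n+1-d_i))\to\Gamma(\mathcal I/\mathcal I^2(n+1)),\qquad(a_i)\mapsto\sum a_if_i .$$
Its image is that of $\Gamma(\mathcal I(n+1))$, by Noether's theorem. Apply (1.1.1). ∎

Call a section of $N(-1)$ *constant* if it is induced by $\partial_a=\sum a_j\,\partial/\partial x_j$ for some $a\in\mathbb C^g$. The next fact is standard (cf. [W1], [CDS]).

**Lemma 1.4.** *$\Phi$ is surjective if and only if every section of $N(-1)$ is constant.*

*Proof.* Let $T=T_H|_C$. The multiplication $\mu:V\otimes V\to\Gamma(K^{\otimes2})$ is onto. So the Euler sequence
$$0\to\mathcal O_C(-1)\to V^*\otimes\mathcal O_C\to T(-1)\to0$$
and duality give $\Gamma(T(-1))=V^*$ and $H^1(T(-1))=(\operatorname{Ker}\mu)^*$. Hence all sections of $N(-1)$ are constant exactly when $H^1(T_C(-1))\to H^1(T(-1))$ is injective. The dual map is
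$$\operatorname{Ker}\mu\to\Gamma(K^{\otimes3}),\qquad\sum a\otimes b\mapsto\sum a\,db.$$
It kills the symmetric tensors in $\operatorname{Ker}\mu$, and on the alternating ones it is $\Phi$. ∎

## 2. Extending a canonical curve

**Theorem 2.1.** *A canonical curve satisfying $(*)$ is extendable if and only if $\Phi$ is not surjective.*

(2.2) Let $F$ be a column of forms in $x,t$, of degrees $d_i$, with $F(x,0)=f(x)$. For $n\ge1$, say that $F$ *has order $\ge n$* if, near each point of $C$ in $\mathbb P^g$, one can write in affine coordinates
$$F=My+t^ne.\tag{2.2.1}$$
Here $M$ is a matrix and $e$ a column of regular functions, and $y$ is a column of $g-2$ functions which together with $t$ generate the ideal of $C$. In other words, $y=0$ is a germ of smooth surface meeting $H$ transversally along $C$, and on this surface $F$ is divisible by $t^n$. No compatibility between the germs is required.

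Setting $t=0$ in (2.2.1) shows that $M|_C$ is the matrix of the inclusion $N\to E$, in the basis of $N$ dual to $y$.

**Lemma 2.3.** *Suppose $F$ has order $\ge n$.*

(a) *The classes of the columns $e|_C$ in $Q(-n)$ patch to a global section $\varepsilon$.*

(b) *If a column $G$ of forms in $x$, of degrees $d_i-n$, maps to $\varepsilon$, then $F-t^nG$ has order $\ge n+1$.*

*Proof.* (a) Since $M$ has rank $g-2$ along $C$, it can locally be completed to an invertible $m\times m$ matrix. The last $m-g+2$ rows of the inverse form a matrix $\Lambda$ with $\Lambda M=0$, and $\Lambda|_C$ represents $E\to Q$. A second expression $F=M'y'+t^ne'$ gives
$$t^n\Lambda(e-e')=\Lambda M'y'.$$
As $t$ is not a zero divisor modulo $y'$, the column $\Lambda(e-e')$ vanishes on $y'=0$, hence on $C$.

(b) Locally, $(e-G)|_C$ lies in the image of $M|_C$. So $e-G=Mb+Dy+tc$ for some matrix $D$ and columns $b,c$. Put $y'=y+t^nb$. Then $(y',t)=(y,t)$, and
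$$F-t^nG=(M+t^nD)\,y'+t^{n+1}(c-t^{n-1}Db).\qquad∎$$

(2.4) *Proof of Theorem 2.1.* Suppose $\Phi$ is not surjective. By Lemma 1.4 there is a non-constant $\nu\in\Gamma(N(-1))$. Represent $\nu(f)$ by a column of forms $f'$. Then $f+tf'$ has order $\ge1$, with $e=f'$ and therefore $\varepsilon=0$. By Lemma 2.3(b) with $G=0$, it has order $\ge2$.

For $n=2,3,\dots$ in turn, $(*)$ and Lemma 1.3 supply a column $G_n$ as in Lemma 2.3(b), and we subtract $t^nG_n$. Once $n>d=\max d_i$, the entries of $G_n$ have negative degree, so $G_n=0$. Thus the single column
$$F=f+tf'-t^2G_2-\dots-t^dG_d$$
has order $\ge n$ for every $n$.

Let $Z\subset\mathbb P^g$ be the scheme $F=0$, so that $Z\cap H=C$. Let $\eta$ be the generic point of $C$. For each $n$, (2.2.1) shows that $\mathcal O_{Z,\eta}$ has a quotient $\mathcal O_{\mathbb P^g,\eta}/(y,t^n)$ of length $n$. So $\mathcal O_{Z,\eta}$ is not Artinian, and $C$ is properly contained in an irreducible component $X$ of $Z$. Give $X$ its reduced structure. The inclusions of schemes
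$$C\subset X\cap H\subset Z\cap H=C$$
show that $X$ is a surface and an extension of $C$.

Suppose $X$ were the cone over $C$ with vertex $(a:1)$. Then
$$F-f(x-ta)=t(f'+\partial_af)+t^2(\cdots)$$
would vanish on $X$. Dividing by $t$ and restricting to $C$ gives $\nu=-\partial_a$, contrary to the choice of $\nu$. So $C$ is extendable.

(2.5) The converse is well known and does not need $(*)$ (cf. [W1], [BM], [Lv]). We include the argument. Suppose $\Phi$ is surjective; counting dimensions, $g\ge4$. By Lemma 1.4, $\Gamma(N(-1))$ has dimension $\le g$. It generates $N(-1)$, which has rank $\ge2$. If $s$ were a non-zero section of $N(-2)$, the $g$-dimensional space $Vs$ would be all of $\Gamma(N(-1))$, yet would generate a subsheaf of rank 1. Hence $\Gamma(N(-n))=0$ for $n\ge2$.

Let $X$ be any extension, and suppose that $f|_X$ is divisible by $t^n$ along $C$. This holds for $n=1$. Write locally $f=My$, where $y$ consists of $g-2$ of the $f_i$ that generate $\mathcal I$ there. Then $f/t^n=M(y/t^n)$ on $X$, so $(f/t^n)|_C$ is a global section of $N(-n)\subset E(-n)$.

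For $n=1$ this section is some $\partial_af$, and it becomes zero on replacing the coordinates $x$ by $x-ta$. For $n\ge2$ it is zero automatically. By induction, $f|_X$ is divisible by every power of $t$, hence vanishes. So $X$ is a cone over $C$. ∎

*Remark* (2.6). If the ideal of $C$ is generated by quadrics, the single vanishing $H^1(\mathcal I^2(3))=0$ implies $(*)$. Indeed, take all $d_i=2$, so that $E(-2)$ is trivial, and suppose $0\ne s\in\Gamma(Q(-3))$. By Lemma 1.3, the injection $\ell\mapsto\ell s$ lifts to an injection $V\to\Gamma(E(-2))=\mathbb C^m$. This carries the $(g-1)$-dimensional space of linear forms vanishing at a point $p\in C$ into the fibre of $N(-2)$ at $p$. That fibre has dimension $g-2$, a contradiction. So $\Gamma(Q(-n))=0$ for $n\ge3$, and Lemma 1.3 gives $(*)$.

## 3. Graph curves and the general curve

**Theorem 3.1.** *A general canonical curve of genus $g\ge3$ satisfies $(*)$.*

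(3.2) A triangulation is *flag* if every set of pairwise adjacent vertices is a face. Subdividing an edge preserves this property. Write $v\not\sim w$ if the vertices $v,w$ are distinct and non-adjacent. In that case, let $L_{vw}$ be the graph induced on their common neighbours.

**Lemma 3.3.** *For $g\ge6$ there is a flag triangulation of the 2-sphere, with vertices $0,\dots,g$, in which each $L_{vw}$ is connected or empty.*

*Proof.* Join $i,j\in\{1,\dots,g-1\}$ when $|i-j|\in\{1,4,5\}$. Join $0$ to $1,\dots,5$, and join $g$ to $g-5,\dots,g-1$. For $g=6$ this is the suspension of a pentagon. To pass from $g$ to $g+1$, rename the last vertex $g+1$, and subdivide the edge $\{g-5,g+1\}$ by a new vertex $g$; the vertices opposite this edge are $g-4$ and $g-1$. So we have a flag triangulation of the sphere. It is symmetric under $i\mapsto g-i$.

The vertices of $L_{0g}$ form an interval of integers. The graph $L_{0j}$, for $6\le j<g$, is the path $2,1,5$ if $j=6$, and is otherwise contained in the edge $\{j-5,j-4\}$.

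Now let $0<i<j<g$ with $i\not\sim j$. The common neighbours other than $0$ and $g$ are the members of the following sets that lie between $1$ and $g-1$. There are none for other values of $j-i$.

| $j-i$ | 2 | 3 | 6 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|
| neighbours | $i+1$ | $i-1,\ i+4$ | $i+1,\ i+5$ | $i+4$ | $i+4,\ i+5$ | $i+5$ |

Any two of these common neighbours are adjacent. If $0\in L_{ij}$, then $j\le5$. So either $j=i+2$, or $(i,j)=(1,4)$, or $(i,j)=(2,5)$. In these cases $0$ is joined in $L_{ij}$ to $i+1$, $5$, or $1$ respectively. The vertex $g$ is handled by symmetry. ∎

(3.4) Fix this triangulation, and put
$$J=(x_vx_w:\ v\not\sim w)\subset\mathbb C[x_0,\dots,x_g],\qquad\ell=\sum x_v,\qquad A=\mathbb C[x_0,\dots,x_g]/(J,\ell).$$
Let $C_0=\operatorname{Proj}A$, with ideal sheaf $\mathcal I$ in $\mathbb P^{g-1}=\{\ell=0\}$. We use two cases of Reisner's theorem [Re]: *the Stanley–Reisner ring of a triangulated 2-sphere, or of a connected graph, is Cohen–Macaulay.* The sum of the variables is not a zero divisor in such a ring. So $A$ is Cohen–Macaulay of dimension 2. Hence $A_k=\Gamma(\mathcal O_{C_0}(k))$ and $H^1(\mathcal I(k))=0$ for all $k$.

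At each point of $C_0$ one has $x_ax_b\ne0$ for some edge $ab$. Let $abc$ and $abc'$ be the triangles on this edge. By the flag property, on the set $x_ax_b\ne0$ the ideal $J$ is generated by
$$x_cx_{c'}\qquad\text{and}\qquad x_u\quad(u\ne a,b,c,c').\tag{3.4.1}$$
Thus $C_0$ is a stable curve, with a line for each triangle and a node $p_{ab}$ for each edge.

Orient the sphere. On the line of a positively oriented triangle $abc$, send $x_a$ to $d\log(x_b/x_c)$, and cyclically. This identifies $\mathcal O(1)$ with the sheaf of differentials having at most simple poles at the three nodes. The images of $x_a$ on the two lines through $p_{ab}$ have residues $-1$ and $+1$ there. So $\mathcal O_{C_0}(1)\cong\omega_{C_0}$, and $C_0$ is canonically embedded, of genus $\dim A_1=g$.

**Proposition 3.5.** *$C_0$ satisfies $(*)$.*

*Proof.* The elements (3.4.1) form a local basis of $\mathcal I/\mathcal I^2=\widetilde J\otimes\mathcal O_{C_0}$. Their differentials are independent away from the nodes, so $d$ embeds this bundle in $\bigoplus_v\mathcal O_{C_0}(-1)\,dx_v$. A section of $\mathcal I/\mathcal I^2(k)$ may therefore be written
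$$\sigma=\sum\sigma_v\,dx_v,\qquad\sigma_v\in A_{k-1}.$$
By (1.1.1), we must show that $\sigma\in dJ_k$ when $k\ge3$.

If a triangle contains $v$, then any $h\in J$ vanishes on the corresponding coordinate plane, and so does $\partial h/\partial x_v$. Hence $\sigma_v$ vanishes on the lines of all such triangles. The coordinate ring of their union is $A/(x_w:w\not\sim v)$. Indeed this ring is reduced, since eliminating $x_v$ identifies it with the Stanley–Reisner ring of the link of $v$. So $\sigma_v\in(x_w:w\not\sim v)$. After subtracting multiples of the $d(x_vx_w)$, we may assume
$$\sigma=\sum_{v<w,\ v\not\sim w}q_{vw}\,x_w\,dx_v,\qquad q_{vw}\in A_{k-2}.$$

Fix such a pair $v<w$, and let $ab$ be an edge of $L_{vw}$. The triangles on $ab$ are $abv$ and $abw$. Near $p_{ab}$ all variables except $x_a,x_b,x_v,x_w$ vanish on $C_0$, so there $(\sigma_v,\sigma_w)=(q_{vw}x_w,0)$. By (3.4.1) one also has $(\sigma_v,\sigma_w)=(hx_w,hx_v)$ for some $h$ regular at $p_{ab}$. So $h=0$ on the line $abv$, and $h=q_{vw}$ on the line $abw$. Therefore $q_{vw}(p_{ab})=0$.

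It follows that $q_{vw}$ is zero in $B=A/(x_u:u\notin L_{vw})$. If $L_{vw}$ has at most one vertex, this is because $B$ is zero in degree $k-2>0$. Otherwise $L_{vw}$ is a connected graph with an edge. Then $B$ is Cohen–Macaulay of dimension 1, so it is the coordinate ring of the reduced set of points $p_{ab}$, where $q_{vw}$ vanishes.

Thus $\sigma$ is a combination of terms $x_ux_w\,dx_v$ with $v\not\sim w$ and $u\notin L_{vw}$. The last condition means that $u\not\sim w$ or $u\not\sim v$. In the first case the term is zero. In the second it equals $d(x_ux_vx_w)$, since $x_ux_v=x_vx_w=0$ in $A$. ∎

(3.6) *Proof of Theorem 3.1.* For $g\le5$ the general canonical curve is a complete intersection. One may then take $Q=0$ in (1.2.1), and Lemma 1.3 applies.

For $g\ge6$, note that $(*)$ is an open condition in a flat family of nodal curves in $\mathbb P^{g-1}$. Indeed, such a family is a relative local complete intersection. If $\mathcal J$ is its ideal sheaf, then $\mathcal J/\mathcal J^2$ is flat over the base, and hence so is $\mathcal O/\mathcal J^2$. So $\mathcal J^2$ is flat, and restricts on each fibre to the square of the ideal sheaf of that fibre. Serre vanishing handles all large $k$ uniformly, and semicontinuity handles the finitely many others.

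By [DM], *every stable curve can be smoothed, and $\mathcal M_g$ is irreducible.* Near $C_0$, the relative dualizing sheaf embeds a smoothing as a family of canonical curves. By Proposition 3.5 and openness, $(*)$ holds for some smooth canonical curve of genus $g$, and hence for the general one. ∎

## 4. Veronese embeddings and high powers

**Theorem 4.1.** *For the embedding of $\mathbb P^n$ by $\mathcal O(r)$, $r\ge1$, one has $H^1(\mathcal I^2(k))=0$ for all $k\ne2$.*

*Proof.* Let $S_j$ be the space of forms of degree $j$ in $x_0,\dots,x_n$. The ambient space has a coordinate $z_a$ for each monomial $a\in S_r$. The conormal and Euler sequences identify $\Gamma(\mathcal I/\mathcal I^2(k))$ with the kernel of
$$\delta:S_r\otimes S_{r(k-1)}\to\bigoplus S_{rk-1}\,dx_i,\qquad a\otimes b\mapsto b\,da.$$
An equation $F$ of degree $k$ gives the element $dF=\sum a\otimes\partial F/\partial z_a$ of this kernel. For $k\le1$ the kernel is zero, so let $k\ge3$.

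Everything is graded by the monomials $w$ of degree $kr$, and we work one weight at a time, as is usual for toric rings. The part of weight $w$ has basis $a\otimes(w/a)$, where $a\mid w$. Let $h$ be a linear form on it that kills all $dF$ of weight $w$, and write $h(a)$ for its values on the basis. By (1.1.1), it suffices to show that $h$ factors through $\delta$. Since $\delta(a\otimes w/a)=w\,da/a$, we need only show that $h(a)$ is a linear function of the exponents of $a$.

Taking for $F$ a monomial multiple of $z_az_b-z_{a'}z_{b'}$ gives
$$h(a)+h(b)=h(a')+h(b')\qquad\text{whenever } ab=a'b'\text{ divides }w.\tag{4.1.1}$$
Write $w$ as a product of variables indexed by a set $W$ with $kr$ elements, and view $h$ as a function on the $r$-element subsets of $W$. For $i,j\in W$, consider
$$h(U\cup\{i\})-h(U\cup\{j\}),$$
where $U\subset W-\{i,j\}$ has $r-1$ elements. By (4.1.1), disjoint sets $U$ give the same value. Any two such sets are disjoint from a third, because $kr-2\ge3(r-1)$. So the value is a number $c_{ij}$ independent of $U$.

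Choosing $U$ to avoid $i,j,l$ gives $c_{ij}+c_{jl}=c_{il}$. Hence $c_{ij}=c_i-c_j$ for suitable numbers $c_i$, and $c_i=c_j$ when $i$ and $j$ index the same variable. For an $r$-element set $R$, the quantity $h(R)-\sum_{i\in R}c_i$ is unchanged when one element of $R$ is replaced by another, so it is constant. Adding the same number to all the $c_i$ makes it zero, as required. ∎

For completeness we recall how Wahl deduces the following ([W2], 3.2 and 3.3).

**Corollary 4.2.** *Let $L$ be a very ample line bundle on a projective variety $Y$, possibly singular. For $r\gg0$, the embedding defined by $L^r$ satisfies $(*)$.*

*Proof.* Embed $Y$ in $P=\mathbb P^n$ by $L$, with ideal sheaf $\mathcal J$, and embed $P$ in $\mathbb P^N$ by $\mathcal O(r)$. Since $P$ is smooth, the ideal sheaves in $\mathbb P^N$ fit into an exact sequence
$$0\to\mathcal I_P/\mathcal I_P^2\otimes\mathcal O_Y\to\mathcal I_Y/\mathcal I_Y^2\to\mathcal J/\mathcal J^2\to0.$$
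Twist by $\mathcal O_{\mathbb P^N}(k)$, $k\ge3$. For large $r$, Serre vanishing gives $H^1(P,\mathcal J^2\otimes\mathcal O_P(rk))=0$. So all sections of the right-hand term come from $\Gamma(\mathcal I_Y(k))$.

By Theorem 4.1, the same holds for the left-hand term, provided its sections lift to $P$. Let $\mathcal D$ be the ideal sheaf of the diagonal of $P\times P$, and put $s=r(k-1)$. The fibre of $\mathcal I_P/\mathcal I_P^2(1)$ at $p$ consists of the forms of degree $r$ vanishing doubly at $p$. So the restriction map in question is
$$\Gamma(P\times P,\mathcal D^2(r,s))\to\Gamma(P\times Y,\mathcal D^2\mathcal O_{P\times Y}(r,s)).$$
It comes from a fixed surjection of coherent sheaves on $P\times P$, hence is onto once $r$ and $s$ are both large.

Thus $\Gamma(\mathcal I_Y(k))\to\Gamma(\mathcal I_Y/\mathcal I_Y^2(k))$ is onto. The same is then true in the linear span of $Y$, since a linear projection makes the conormal sheaf there a direct summand of $\mathcal I_Y/\mathcal I_Y^2$. For large $r$, the map $S_{rk}\to\Gamma(L^{rk})$ is onto for every $k\ge1$. So $Y$ is embedded in its span by the complete system $|L^r|$, and (1.1.1) applies. ∎
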